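# The complexity of downward closures of stacked counter automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zetzsche proved that downward closures of stacked counter automata are computable, by a construction of non-elementary size. We give an elementary construction and a matching lower bound. For automata of size $n$ with $d\ge1$ nested stacks, the worst-case size of the downward closure is $2^{2^{n^{\Theta(d)}}}$, for both deterministic and nondeterministic finite automata. Inclusion and equivalence of downward closures are co-2NEXP-complete. We also determine, for every fixed storage mechanism, whether the cost is polynomial, exponential or doubly exponential.

## 1. Introduction

Write $u\preceq w$ if $u$ is a scattered subword of $w$. The *downward closure* of a language $L$ is $L{\downarrow}=\{u\mid u\preceq w\text{ for some }w\in L\}$. An *ideal of length $r$* over $\Sigma$ is a product of $r$ atoms, each of the form $\{a,\varepsilon\}$ with $a\in\Sigma$ or $\Gamma^*$ with $\Gamma\subseteq\Sigma$.

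### The model

The storage of a stacked counter automaton [12] is obtained by repeatedly adding blind counters and building stacks. It is therefore given by numbers $k_0,\dots,k_d\ge0$ and the monoid $M_d$, where
$$M_0=\mathbb Z^{k_0},\qquad M_i=(\mathbb B*M_{i-1})\times\mathbb Z^{k_i}.$$
Here $\mathbb B$ is the bicyclic monoid and $*$ is the free product. We call $d$ the *depth*.

The *instructions of level $i$* are the increments and decrements of the $k_i$ counters added in $M_i$ and, for $i\ge1$, the brackets $[_i$ and $]_i$. These brackets generate the $i$-th copy of $\mathbb B$; they open and close a stack entry. A word of instructions is *null* if it evaluates to $1$.

An automaton $\mathcal A$ over $M_d$ is a finite automaton in which each edge carries an input letter, an instruction, or $\varepsilon$. A *run* is a path whose instruction word is null. The language $L(\mathcal A)$ consists of the inputs of runs from the initial state to a final state. The *size* $n\ge2$ is the total number of states, edges, letters, counters and levels.

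### Previous results

The main theorem of [12] says that a finite automaton for $L(\mathcal A){\downarrow}$ is computable. As noted in [14], that construction yields automata of non-elementary size. Computability was later extended to larger classes [1, 13], by methods that give no size bounds. Efficient constructions are known for three special cases, and we use some of these results below.

* For one-counter automata with zero tests, an NFA for the downward closure is computable in polynomial time (Atig, Chistikov, Hofman, Narayan Kumar, Saivasan and Zetzsche [2]).
* For context-free grammars, such an NFA is computable in exponential time (see Bachmeier, Luttenberger and Schlund [3]).
* For blind counter automata ($d=0$) with $n$ states and $k$ counters, there is such an NFA with $(3n)^{5nk+7k^3}$ states (Zetzsche [14]). This is exponential even for fixed $k$.

Inclusion and equivalence of downward closures are coNP-complete for NFAs [3, 9] and coNEXP-complete for context-free grammars [14]. For a different model, indexed grammars, Mandel, Mascle and Zetzsche [11] recently obtained tight bounds. To my knowledge, no elementary bound was known for stacked counter automata.

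### New results

**Theorem 1.**

1. Given a stacked counter automaton $\mathcal A$ of size $n$ and depth $d$, one can compute a *deterministic* finite automaton for $L(\mathcal A){\downarrow}$ in time $2^{2^{n^{O(d+1)}}}$.
2. For all $d\ge1$ and $k\ge2$, there is an automaton of depth $d$ and size $O(kd)$, over two letters, such that every NFA for its downward closure has at least $2^{2^{k^d}}$ states.

The implied constants are absolute. So the cost is triply exponential in general and doubly exponential at every fixed depth $d\ge1$. In contrast to indexed grammars [11], determinism does not cost a further exponential.

**Theorem 2.** Inclusion and equivalence of downward closures of stacked counter automata are co-2NEXP-complete. For every fixed depth $d\ge1$, with the numbers of counters part of the input, they are coNEXP-complete.

**Theorem 3.** For each fixed storage mechanism, the following table gives the worst-case size of an NFA for the downward closure. The upper bounds also hold for the time needed to construct it.

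| Class | Mechanism | NFA size | Inclusion, equivalence |
|---|---|---|---|
| I | $\mathbb Z^k$ or $\mathbb B\times\mathbb Z^k$ | $n^{O(1)}$ | coNP-complete |
| II | not in I, but obtained from I by building stacks only | $2^{n^{\Theta(1)}}$ | coNEXP-complete |
| III | all others | $2^{2^{n^{\Theta(1)}}}$ | coNEXP-complete |

For fixed $k$, class I improves the exponential bound of [14] to a polynomial one. This also settles the two inclusion problems left open there (Section 7).

The general upper bound rests on an invariant called *tameness*, a quantitative relative of the Parikh annotations of [12]. We never construct automata level by level. Only a numerical bound passes from one level to the next, and each level raises it to a polynomial power.

## 2. Preliminaries

We use the standard description of null words, which expresses the storage semantics of [12].

* **(N1)** A word over $M\times\mathbb Z^k$ is null iff its $M$-instructions form a null word and each of the $k$ counters has total effect zero.
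* **(N2)** A word over $\mathbb B*M$ is null iff it has the form $u_0[v_1]u_1\cdots[v_r]u_r$, where $r\ge0$, each $v_j$ is null, and $u_0\cdots u_r$ is a null word of $M$-instructions.

**Lemma 4.** A word over $M_d$ is null iff all of the following hold:

* its brackets are well nested, with each $[_i$ matched by a $]_i$;
* between matching brackets of level $i$, every counter of level below $i$ has effect zero;
* every counter has total effect zero.

*Proof.* Use induction on $d$; the case $d=0$ is clear. By (N1) we may erase the counter instructions of level $d$. If no bracket of level $d$ occurs, apply the induction hypothesis.

Otherwise, each side of the equivalence implies that there is a factor $[_d\,v\,]_d$ with $v$ a null word over $M_{d-1}$. Deleting such a factor changes the truth of neither side. Repeat until no bracket of level $d$ remains. ∎

The Steinitz lemma, in the form of Grinberg and Sevast'yanov [7], states that vectors in $\mathbb R^s$ of norm at most $D$ with sum zero can be ordered so that all partial sums have norm at most $sD$. It holds for every norm. The following consequence is familiar from integer programming (cf. [5]).

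**Lemma 5 (grouping).** Let $s,D\ge1$. Suppose that finitely many vectors in $\mathbb Z^s$, and also their sum, have maximum norm at most $D$. Then they can be partitioned into groups of size at most $(3sD)^s$ such that all groups except one, which may be empty, have sum zero.

*Proof.* Add the negative of the sum as an extra vector, and partition into minimal nonempty zero-sum families. In a Steinitz ordering of such a family, the nonempty prefixes have distinct sums, by minimality. So the family has at most $(2sD+1)^s$ members. Finally remove the extra vector. ∎

A *grammar* has nonterminals $V$, terminals $\Sigma$, a start symbol $S$, and an arbitrary language $L_A\subseteq(V\cup\Sigma)^*$ for each $A\in V$. A *rule* is a pair $A\to x$ with $x\in L_A$. Its *vector* is $\Psi(x)-A\in\mathbb Z^{V\cup\Sigma}$, where $\Psi$ is the Parikh map and symbols are identified with unit vectors.

The *graph* of a collection of rules has an edge from $A$ to $B$ whenever $B$ occurs on the right of a rule for $A$. In a partial derivation tree, an unexpanded nonterminal is an *open leaf*.

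The next lemma is a version of Esparza's Euler-type criterion [6] that preserves a given subword.

**Lemma 6 (completion).** Let $P$ be a partial derivation tree with root $S$, and let $R$ be a finite multiset of rules. Suppose that the vectors of the rules of $P$ and $R$ together sum to $y-S$, with $y\in\mathbb N^\Sigma$. Suppose also that every left-hand side in $R$ is reachable from $S$ in the graph of all these rules. Then the grammar generates a word with Parikh image $y$ that contains the sequence of terminal leaves of $P$ as a subword.

*Proof.* We move rules from $R$ into $P$, keeping the existing terminal leaves in order. This preserves the hypotheses. At every stage, the sum of the vectors of $R$, restricted to $V$, is minus the Parikh vector of the open leaves.

Hence, if $P$ has an open leaf $A$, then $R$ contains a rule for $A$. Apply it to that leaf.

Now suppose there is no open leaf and $R$ is nonempty. Then each nonterminal occurs equally often on the left and on the right in $R$. Take a source strongly connected component of the graph of $R$, on the nonterminals occurring in $R$. Every vertex of this component lies on a simple cycle.

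Follow a path from $S$ to the component in the graph of all rules, and let $A$ be its first vertex in the component. Either $A=S$, or $A$ is entered by a rule of $P$. In both cases $A$ labels a node of $P$. The rules along a simple cycle through $A$ form a context from $A$ to $A$. Insert it at that node, leaving its other nonterminals open.

Each move shrinks $R$. When $R$ is empty, no open leaf remains and the yield has Parikh image $y$. ∎

## 3. Tame languages

A *splitting* of a word $w$ is a factorization into *pieces*, each declared either *rigid* or *starred*. Rigid pieces are single letters. The *length* of a splitting is its number of pieces. For $e\ge1$, the word $w^{[e]}$ is obtained by replacing each starred piece by its $e$-th power.

A *decomposition* of $w\in L$ is an equation
$$\Psi(w)=b+\sum_{i\in I}p_i$$
with $I$ finite and $b,p_i\in\mathbb N^\Sigma$. The vectors $p_i$ need not be distinct. A vector $m\in\mathbb N^I$ *covers* a word $u$ if there is $w'\in L$ with
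$$u\preceq w'\quad\text{and}\quad\Psi(w')=b+\sum_{i\in I}m_ip_i.$$
For $J\subseteq I$, let $m^{J,t}$ be the vector with value $1$ on $J$ and $t$ elsewhere.

**Definition.** Let $N\ge1$ be an integer. A language $L$ is *$N$-tame* if every $w\in L$ has a decomposition with the following properties.

* **(T0)** $\|b\|_1\le N$, and $\|p_i\|_1\le N$ for all $i$.
* **(T1)** For every $u\preceq w$, there is $J\subseteq I$ with $|J|\le N|u|$ such that every $m$ that is positive on $J$ covers $u$.
* **(T2)** For every $J\subseteq I$, there is a splitting of $w$ of length at most $N(|J|+1)$ such that, for each $e$ and all sufficiently large $t$, the vector $m^{J,t}$ covers $w^{[e]}$.

Taking $u=\varepsilon$ in (T1) shows that every vector $b+\sum m_ip_i$ belongs to $\Psi(L)$. A language whose words have length at most $N$ is $N$-tame, with $I=\emptyset$.

Property (T1) will give short runs, and (T2) will give short ideals. We show that both storage constructions preserve tameness.

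### Adding counters

**Lemma 7.** Let $L\subseteq\Sigma^*$ be $N$-tame. Let $\varphi:\mathbb Z^\Sigma\to\mathbb Z^s$, with $s\ge1$, be linear and map letters into $\{-1,0,1\}^s$. Then $L'=\{w\in L\mid\varphi(\Psi(w))=0\}$ is $(3sN)^{8s}$-tame.

*Proof.* Let $w\in L'$ and take its decomposition in $L$. The vectors $\varphi(p_i)$ and their sum $-\varphi(b)$ have maximum norm at most $N$. Lemma 5 partitions $I$ into $G_0,G_1,\dots,G_r$, each of size at most $g=(3sN)^s$, such that $\sum_{i\in G_j}\varphi(p_i)=0$ for $j\ge1$. Put
$$b'=b+\sum_{i\in G_0}p_i,\qquad p'_j=\sum_{i\in G_j}p_i\quad(j\ge1).$$
These vectors lie in the kernel of $\varphi$ and have norm at most $N(g+1)$.

Given $m'\in\mathbb N^r$, let $m$ be $1$ on $G_0$ and $m'_j$ on $G_j$. Both vectors describe the same Parikh image, which lies in the kernel. So whenever $m$ covers a word in $L$, the vector $m'$ covers it in $L'$.

For (T1), take the groups $G_j$, $j\ge1$, that meet the set supplied by $L$. For (T2) and a set $J'$, apply (T2) for $L$ to $J=G_0\cup\bigcup_{j\in J'}G_j$. Here $|J|+1\le(g+1)(|J'|+1)$. Thus $L'$ is $N(g+1)$-tame, which implies the claim. ∎

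### Building stacks

**Lemma 8.** Suppose a grammar has $|V|+|\Sigma|\le s$ and every $L_A$ is $N$-tame. Then its language is $(3sN)^{8s}$-tame.

*Proof.* Fix a derivation tree of a word $w$. Call a node *inner* if it is labelled by a nonterminal. For an inner node $v$, let $A_v\to w_v$ be its rule. Fix a decomposition
$$\Psi(w_v)=b_v+\sum_{i\in I_v}p_{v,i}$$
satisfying (T0)–(T2) in $L_{A_v}$.

**Step 1: the decomposition of $w$.** The node $v$ *owns* several *items*: a *head* with vector $b_v-A_v$, and a *period item* $(v,i)$ with vector $p_{v,i}$ for each $i\in I_v$. The vectors of all items sum to $\Psi(w)-S$.

Apply Lemma 5 to the $V$-coordinates. This partitions the items into groups of size at most $g=(3sN)^s$. All groups but one sum to zero on $V$.

We designate some items as *anchors*.

* For each pair $(A,p)$ of the form $(A_v,p_{v,i})$, choose one such node $v$ as the *host* of $(A,p)$. Its head is an anchor.
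* For each nonterminal $B\ne S$ in the tree, choose a $B$-node of minimum depth, and let $v$ be its parent. Then $B$ occurs in $b_v$ or in some $p_{v,i}$. Choose one corresponding item as an anchor.

There are at most $s(N+1)^s+s\le2sg$ anchors. Let the *core* be the union of the exceptional group and all groups containing an anchor. It has at most $3sg^2$ items. It sums to $-S$ on $V$, so it is nonempty.

Index the remaining groups by $I$. Let $b$ be the $\Sigma$-part of the sum over the core, and let $p_j$ be the $\Sigma$-part of the sum over group $j$. This is a decomposition of $w$ with norms at most $3sg^2N$, which proves (T0).

For $m\in\mathbb N^I$, let $\mu(m)$ be the multiset that contains each core item once and each item of group $j$ exactly $m_j$ times. Its vectors sum to
$$b+\sum_jm_jp_j-S.\tag{1}$$

**Step 2: low nodes.** The following notions depend on a set $X$ of nodes, which will be chosen separately for (T1) and (T2).

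Let $X_v$ be the set of nodes of $X$ in the subtree at $v$, including $v$. A child $c$ is *distinguished* if $X_c\ne\emptyset$. An inner node $v$ is *low* if no proper descendant $v'$ has both the same label and $X_{v'}=X_v$.

For each inner node $v$, choose a low node $v^*$ at or below $v$ with the same label and $X_{v^*}=X_v$. The possibly empty context from $v$ to $v^*$ is the *loop at $v$*. Its nodes are those in the subtree at $v$ but outside the subtree at $v^*$. None of them belongs to $X$.

The nonempty sets $X_v$ form a laminar family, so there are at most $2|X|$ of them. Nodes with the same nonempty set lie on one branch, and the low ones among them have distinct labels. Hence
$$\text{at most }2s|X|\text{ low nodes have }X_v\ne\emptyset.\tag{2}$$

**Step 3: property (T1).** Let $X$ be a set of $|u|$ leaves spelling $u$. If $u=\varepsilon$, let $K=\emptyset$. Otherwise let $K$ be the smallest set that contains $\mathit{root}^*$ and contains $c^*$ for each distinguished inner child $c$ of a node in $K$. By (2), $|K|\le2s|u|$.

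For $v\in K$, let $u_v\preceq w_v$ be the word of distinguished children of $v$. Then
$$\sum_{v\in K}|u_v|\le|K|+|u|\le3s|u|.$$
Let $J_v$ be the set that (T1) supplies for $u_v$. Let $J\subseteq I$ consist of the groups that contain the head of some $v\in K$ or an item $(v,i)$ with $v\in K$ and $i\in J_v$. Then $|J|\le5sN|u|$.

Suppose $m$ is positive on $J$. Then $\mu(m)$ contains all these items and all anchors. For each head occurring in $\mu(m)$, call one copy the *first*. Assign each copy of a period item $(v,i)$ as follows:

* if $v\in K$, to the first copy of the head of $v$;
* otherwise, to the first copy of the head of the host of $(A_v,p_{v,i})$.

A head of $v$ receives only vectors that occur among the $p_{v,i}$. By (T1) for $w_v$, each copy of this head, together with its assigned items, has the same total vector as some rule $A_v\to x$. For the first copy with $v\in K$, we can choose $x\succeq u_v$.

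Glue the rules of these first copies along the embedded words $u_v$, attaching the rule of $c^*$ at the position of $c$. This gives a partial derivation tree $P$ whose terminal leaves contain $u$. If $u=\varepsilon$, let $P$ be a single open leaf $S$. Let $R$ consist of the remaining rules.

The total vector is (1). By the second kind of anchor, each nonterminal $B\ne S$ of the original tree is produced by a rule whose left-hand side has smaller minimum depth in that tree. So all left-hand sides are reachable from $S$. Lemma 6 shows that $m$ covers $u$.

**Step 4: the splitting for (T2).** Let $J\subseteq I$. Call an item *frozen* if it belongs to the core or to a group in $J$, and *free* otherwise. The number $F$ of frozen items satisfies
$$1\le F\le3sg^2(|J|+1).$$
Now let $X$ be the set of nodes that own a frozen item. Thus $1\le|X|\le F$.

For each inner node $v$, put $J_v=\{i\mid(v,i)\text{ is frozen}\}$, and take the splitting of $w_v$ that (T2) supplies for $J_v$. Refine it so that every distinguished child is a rigid piece; the other fragments of a starred piece remain starred. This adds at most two pieces per distinguished child. The covering property in (T2) survives, because the new $w_v^{[e]}$ is a subword of the old $w_v^{[e']}$ for large $e'$.

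Now let $K$ be the smallest set that contains $\mathit{root}^*$ and contains $c^*$ for every *rigid* inner child $c$ of a node in $K$. Split $w$ recursively, starting at the root. The yield below a node $c$ is split into:

1. the left yield of the loop at $c$, as one starred piece;
2. the contributions of the pieces of $w_{c^*}$, in order;
3. the right yield of the loop at $c$, as one starred piece.

In item 2, a starred piece contributes its entire yield as one starred piece. A rigid terminal contributes itself as a rigid piece. A rigid inner child is treated recursively.

We bound the length. By (2), at most $2sF$ nodes of $K$ have $X_v\ne\emptyset$. They have at most $2sF$ distinguished children in total, since these children $c$ give distinct nodes $c^*$ of the same kind. So their splittings together have at most
$$NF+2sNF+4sF\le7sNF$$
pieces.

A node $v\in K$ with $X_v=\emptyset$ has at most $N$ pieces. Since it is low, its label does not occur below it. Hence, below each of the pieces just counted, such nodes form a tree with at most $s$ levels and at most $N+\dots+N^s\le sN^s$ pieces.

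The nodes of $K$ therefore have at most $Q=14s^2N^{s+1}F$ pieces altogether, and $|K|\le Q+1$. The splitting of $w$ has length at most
$$Q+2|K|\le44s^2N^{s+1}F\le(3sN)^{8s}(|J|+1).$$

**Step 5: the covering property in (T2).** Fix $e$. For all sufficiently large $t\ge e$, every $v\in K$ has a rule $A_v\to x_v$ with
$$w_v^{[e]}\preceq x_v,\qquad\Psi(x_v)=b_v+\sum_{i\in J_v}p_{v,i}+t\sum_{i\notin J_v}p_{v,i}.$$

Build a partial derivation tree $P$ along the recursion of Step 4. At $c$, nest $e$ copies of the loop at $c$, and then apply $A_v\to x_v$ for $v=c^*$. Fix an embedding of $w_v^{[e]}$ into $x_v$. Below the embedded copies of starred pieces, attach copies of their original subtrees. At the embedded rigid inner children, continue recursively. Leave all other nonterminals open. The terminal leaves of $P$ contain $w^{[e]}$.

Each inner node $v\notin K$ lies in exactly one of the loops used, or in exactly one subtree belonging to a starred piece. So it contributes exactly $e$ copies of its original rule to $P$. Such a node is not in $X$, so all its items are free.

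Let $R$ consist of:

* $t-e$ copies of $A_v\to w_v$, for each inner node $v\notin K$;
* $t-1$ copies of a rule $A_v\to y_v$ with $\Psi(y_v)=b_v$, for each $v\in K$ whose head is free. Such a rule exists by (T1).

Together, $P$ and $R$ account for each frozen item once and each free item $t$ times. Their total vector is therefore (1) with $m=m^{J,t}$. Every left-hand side of $R$ occurs in $P$. Lemma 6 shows that $m^{J,t}$ covers $w^{[e]}$. ∎

### Runs are tame

For an automaton with edge set $E$, let $\mathrm{Runs}_{p,q}\subseteq E^*$ be its set of runs from $p$ to $q$.

**Proposition 9.** For an automaton of size $n$ and depth $d$, every $\mathrm{Runs}_{p,q}$ is $N$-tame, where $s=4n^3$ and
$$N=(9s)^{(9s)^{2d+2}}=2^{n^{O(d+1)}}.$$

*Proof.* We recurse on the depth. Replace the counter instructions of level $d$ by $\varepsilon$, keeping the edges distinct, and call the result $\mathcal A'$. By (N1), the original run languages arise from those of $\mathcal A'$ by the operation of Lemma 7.

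If $d=0$, the run languages of $\mathcal A'$ are generated by right-linear grammars whose languages $L_A$ are $3$-tame.

If $d\ge1$, obtain $\mathcal A''$ from $\mathcal A'$ by deleting the bracket edges of level $d$ and adding, for all states $p,q$, a fresh $\varepsilon$-edge named $Y_{p,q}$ from $p$ to $q$. This is an automaton over $M_{d-1}$. Consider the grammar with terminals $E$, nonterminals $X_{p,q}$ and $Y_{p,q}$, and
$$
\begin{aligned}
L_{X_{p,q}}&=\mathrm{Runs}_{p,q}(\mathcal A''),\\
L_{Y_{p,q}}&=\{eX_{p',q'}f\mid e:p\to p'\text{ carries }[_d,\ \ f:q'\to q\text{ carries }]_d\}.
\end{aligned}\tag{3}
$$
By (N2), $X_{p,q}$ generates $\mathrm{Runs}_{p,q}(\mathcal A')$. The languages $L_{Y_{p,q}}$ are $3$-tame, and the languages $L_{X_{p,q}}$ are handled by the recursion.

The recursion never adds states, and it adds at most $n^2$ edges per level. So every grammar has at most $n+(d+2)n^2\le s$ symbols. Starting from the bound $3$, we apply Lemma 8 and Lemma 7 at most $d+1$ times each. Each application replaces a bound $N_0$ by $N_1=(3sN_0)^{8s}$, and $3sN_1\le(3sN_0)^{9s}$. The claim follows. ∎

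**Corollary 10.** With $N$ as in Proposition 9:

1. $L(\mathcal A){\downarrow}$ is a union of ideals of length at most $N$.
2. Every $u\in L(\mathcal A){\downarrow}$ is a subword of the input of an accepting run of length at most $N+N^2|u|$.

*Proof.* For part 1, apply (T2) with $J=\emptyset$ to an accepting run. Replace each starred piece by $\Gamma^*$, where $\Gamma$ is the set of letters it reads. Replace each rigid edge reading $a$ by $\{a,\varepsilon\}$, and omit the other rigid edges. The resulting ideal contains the input of the run. By (T2), it is contained in $L(\mathcal A){\downarrow}$.

For part 2, choose $|u|$ edges reading $u$ in an accepting run. Apply (T1), taking $m$ to be the indicator vector of $J$. ∎

## 4. The upper bounds of Theorems 1 and 2

Keep $N$ as in Proposition 9.

**Lemma 11.** Whether $u\in L(\mathcal A){\downarrow}$ can be decided deterministically in time $((|u|+1)N)^{O(n)}$.

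*Proof.* Let $B=N+N^2|u|$. Construct a pushdown automaton that follows a path of $\mathcal A$. Its finite control stores the running total of each counter, restricted to $[-B,B]$. It also stores the length of the prefix of $u$ matched so far as a subword.

At $[_i$, it pushes $i$ together with the current totals of the counters of levels below $i$. At $]_i$, it pops a symbol and checks that the level and these totals agree. It accepts in a final state of $\mathcal A$, with empty stack, all totals zero, and $u$ matched.

By Lemma 4 and Corollary 10(2), it has an accepting computation iff $u\in L(\mathcal A){\downarrow}$. Its size is $((|u|+1)N)^{O(n)}$, and pushdown emptiness is decidable in polynomial time. ∎

The next lemma is a variant of the small-alphabet witness argument of [14]. We may assume $\Sigma\ne\emptyset$.

**Lemma 12.** Let $R=(N+2)^{|\Sigma|}$. From a word $w$ of length at least $R$, one can compute in polynomial time a shorter word $w'$ such that
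$$wz\in\mathcal I\iff w'z\in\mathcal I$$
for all words $z$ and all ideals $\mathcal I$ of length at most $N$.

*Proof.* Put $h=N+2$. A word of length $h^j$ with at most $j\ge1$ distinct letters has a factor $x_1\cdots x_h$ in which all $x_i$ have the same nonempty set $\Gamma$ of letters. To find it, cut the word into $h$ blocks of equal length. Either every block contains $j$ distinct letters, or we recurse into a block with fewer.

Write $w=yx_1\cdots x_hy'$ accordingly, and obtain $w'$ by deleting $x_h$. Ideals are downward closed, so $wz\in\mathcal I$ implies $w'z\in\mathcal I$.

Conversely, factor $w'z$ according to the atoms of $\mathcal I$. One of $x_1,\dots,x_{N+1}$ lies entirely in the factor of a starred atom; otherwise the factor of a different atom would end in each of them. This atom contains $\Gamma^*$. We may therefore insert $x_1\cdots x_h$ directly after that $x_i$ and stay in $\mathcal I$. The resulting word contains $wz$ as a subword. ∎

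By Corollary 10(1), Lemma 12 also holds with $L(\mathcal A){\downarrow}$ in place of $\mathcal I$.

**Proof of Theorem 1(1).** The states of the DFA are the words of length less than $R$, and the initial state is $\varepsilon$. A transition appends the input letter and, if the length reaches $R$, shortens the word by Lemma 12. A state is accepting iff it belongs to $L(\mathcal A){\downarrow}$, which we decide by Lemma 11.

Shortening preserves the residual language, so this DFA is correct. Since $R=2^{n^{O(d+1)}}$, the total time is $2^{2^{n^{O(d+1)}}}$. ∎

**Upper bounds in Theorem 2.** Choose $N$ large enough for both input automata, over their joint alphabet. By Lemma 12, a shortest word in $L(\mathcal A_1){\downarrow}\setminus L(\mathcal A_2){\downarrow}$ has length less than $R$. Guess it and apply Lemma 11 twice.

This decides non-inclusion, and hence non-equivalence, in nondeterministic time $2^{n^{O(d+1)}}$. The bound is singly exponential for fixed $d$. It is doubly exponential in general, since $d\le n$. ∎

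## 5. Lower bounds

**Simulating a pushdown.** If the mechanism $M$ is nontrivial, it has instructions $x,\bar x$ such that $x\bar x$ is null but neither $x$ nor $\bar x$ is. Over $\mathbb B*M$, encode

* push 0 by $[$, and pop 0 by $]$;
* push 1 by $[\,x$, and pop 1 by $\bar x\,]$.

By (N2), a sequence of these operations is null iff it is a legal pushdown computation from the empty stack to the empty stack. Thus $\mathbb B*M$ simulates pushdown automata with polynomial overhead. The coNEXP lower bound in Theorem 2 follows from the one for context-free grammars [14].

The next construction is a form of repeated squaring with nested tests, an idea that goes back to Lipton [10]; see also Haase and Zetzsche [8].

**Lemma 13.** For $d\ge1$ and $k\ge2$, one can construct in polynomial time an automaton of depth $d$ and size $O(kd)$ that accepts $\{a^{2^{k^d}}\}$.

*Proof.* Suppose $\mathcal A$ over $M$ has one final state and accepts $\{a^T\}$. We build an automaton over $(\mathbb B*(M\times\mathbb Z))\times\mathbb Z^k$. Call the new inner counter $z$ and the new outer counters $c_1,\dots,c_k$.

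The automaton increments $c_1$ and then performs any number of rounds. One round is:

1. Open a stack entry.
2. Run $\mathcal A$, incrementing $z$ instead of reading $a$.
3. Choose $j\in\{1,\dots,k\}$ and decrement $c_j$.
4. Repeat any number of times: decrement $z$, and then increment $c_{j+1}$ if $j<k$, or read $a$ if $j=k$.
5. Close the entry.

Closing the entry forces step 2 to be a run of $\mathcal A$, and forces exactly $T$ repetitions in step 4. Let $t_j$ be the number of rounds that choose $j$. The outer counters end at zero iff $t_1=1$ and $t_{j+1}=Tt_j$ for all $j<k$. So the language is $\{a^{T^k}\}$.

The construction uses one copy of $\mathcal A$, adds $O(k)$ to the size, and adds one to the depth. Apply it $d$ times to a finite automaton for $\{aa\}$. ∎

Let $P_T=\{ww^{\mathrm{rev}}\mid w\in\{0,1\}^T\}$. For $u,v\in\{0,1\}^T$, we have $uv^{\mathrm{rev}}\in P_T{\downarrow}$ iff $u=v$. In an NFA for $P_T{\downarrow}$, accepting paths for distinct words of $P_T$ must therefore have distinct middle states. Hence
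$$\text{every NFA for }P_T{\downarrow}\text{ has at least }2^T\text{ states.}\tag{4}$$

**Proof of Theorem 1(2).** Let $T=2^{k^d}$. Add one outermost counter $c$ to the automaton of Lemma 13. First run that automaton, incrementing $c$ instead of reading $a$. Then use the outermost stack as a pushdown: read and push a word $w$, decrementing $c$ for each letter, and then pop and read $w^{\mathrm{rev}}$.

In the component $\mathbb B*M_{d-1}$, the first phase is a sequence of complete bracketed blocks. By (N2), the two phases must be null separately in this component. So the language is $P_T$, and (4) applies. ∎

**co-2NEXP-hardness in Theorem 2.** As in [14], we use that downward closure preserves the distinctions between sets of words of one fixed length.

Fix a nondeterministic one-tape machine running in doubly exponential time, and an input $x$. Choose $m$ polynomial in $|x|$ such that its computations fit into $T\times T$ tableaux, where $T=2^{2^m}$. Write tableaux row by row over an alphabet $\Gamma$, with a marker $\#$ at both ends of each row. By the Cook–Levin tableau construction, $x$ is accepted iff some word in $\Gamma^{T^2}$ has none of the following defects:

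* Its first $T$ letters do not belong to $\#q_0x\,\square^*\#$.
* It contains no accepting state.
* Two triples of consecutive letters at distance $T$ form an illegal window. Windows across row boundaries, recognized by $\#\#$ in the first triple, are ignored.

Take an automaton over some $M$ for $\{a^T\}$ from Lemma 13. Over $(\mathbb B*M)\times\mathbb Z^3$, running a copy of it in a fresh stack entry lets us add exactly $T$ to a chosen outer counter. Add $T$ to the first counter. Then repeatedly decrement the first counter and add $T$ to the second. Finally add $T$ to the third. The first counter is never used again, so in an accepting run the other two now hold $T^2$ and $T$.

From here, two automata read an input and decrement the second counter for each letter. The automaton $\mathcal A_1$ empties the third counter in a loop, and so accepts $\Gamma^{T^2}$. The automaton $\mathcal A_2$ guesses and verifies a defect. It uses the third counter to measure a distance of $T$, or empties it in a loop if no measurement is needed.

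Both automata are constructible in polynomial time. All their words have length $T^2$, and $L(\mathcal A_2)\subseteq L(\mathcal A_1)$. Hence
$$L(\mathcal A_1){\downarrow}\subseteq L(\mathcal A_2){\downarrow}\iff L(\mathcal A_1){\downarrow}=L(\mathcal A_2){\downarrow}\iff x\text{ is rejected}.$$
This completes the proof of Theorem 2. ∎

## 6. The polynomial case

**Proposition 14.** Fix $k\ge1$. Given an automaton $\mathcal A$ over $\mathbb B\times\mathbb Z^k$, one can compute in polynomial time a one-counter automaton $\mathcal C$ with zero tests such that
$$L(\mathcal A)\subseteq L(\mathcal C)\subseteq L(\mathcal A){\downarrow}.$$

We use pairs of cycles, as in [2], and cancellation of cycle effects, as in [14]. The main point is the following. Modulo effects that can be cancelled, the blind counters stay close to a linear function of the $\mathbb B$-counter, and this function changes only while that counter is small.

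### Pumps

For a path $\pi$, let $h(\pi)$ be its number of opening brackets minus its number of closing brackets. Let $z(\pi)\in\mathbb Z^k$ be its effect on the blind counters. A path is *Dyck* if $h(\pi)=0$ and all its prefixes have $h\ge0$. The runs are exactly the Dyck paths with $z=0$. All norms in this section are maximum norms.

A *pump* is a pair $(\alpha,\beta)$ of possibly empty cycles, at states $p$ and $q$ respectively, such that

* all prefixes of $\alpha$ have $h\ge0$;
* all suffixes of $\beta$ have $h\le0$;
* $h(\alpha)+h(\beta)=0$.

Its *length* is $|\alpha|+|\beta|$, its *effect* is $z(\alpha)+z(\beta)$, and its *type* consists of $p$, $q$ and the effect. If $h(\alpha)>0$, its *slope* is $z(\alpha)/h(\alpha)\in\mathbb Q^k$.

The pump *fits* a path at times $i\le j$ if the path is in $p$ after $i$ steps and in $q$ after $j$ steps. Inserting $\alpha$ and $\beta$ at these times into a Dyck path gives a Dyck path. All pumps that fitted before still fit afterwards.

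Put $\ell=16n^3$ and $H=\ell((3k\ell)^k+1)$. Fix an accepting run $\rho$ with $r$ steps. Let $h_\tau$ and $z_\tau$ be the values of $h$ and $z$ on its first $\tau$ steps.

**Lemma 15.** For each $\tau\in\{1,\dots,r\}$, the steps of $\rho$ can be partitioned into a remainder of at most $\ell$ steps and pumps of length at most $\ell$ that fit $\rho$. Each of these pumps lies entirely before step $\tau$, lies entirely after it, or *straddles* it. Straddling means that $\alpha$ lies before step $\tau$, $\beta$ lies after it, $h(\alpha)>0$, and the pump fits at times $i\le\tau-1$ and $j\ge\tau$.

*Proof.* Tag each state along $\rho$ with a bit saying whether step $\tau$ has been taken. There are at most $m=2n$ tagged states, and no tagged cycle contains step $\tau$.

While the current Dyck path has length at least $m^3$, take a shortest Dyck factor $\delta$ of length at least $m^3$. It is either a concatenation of two shorter Dyck paths or a shorter Dyck path enclosed in brackets. So $|\delta|\le2m^3=\ell$. Measure heights relative to the start of $\delta$.

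If all heights in $\delta$ are below $m^2$, then a pair of tagged state and height repeats. Remove the cycle between the repetitions. Rotated to start at a lowest point, it gives a pump $(\alpha,\varepsilon)$.

Otherwise, fix a time in $\delta$ at height $m^2$. For each height $a\in\{0,\dots,m^2\}$, consider the last visit to $a$ up to that time and the first visit from that time on. Two heights $a<a'$ give the same pair of tagged states. The ascending and descending segments between these visits form a pump with $h(\alpha)=a'-a$. Remove both segments.

In both cases the remaining path is Dyck, and its sequence of tagged states is a subsequence of the previous one. So every removed pump fits $\rho$ as claimed. ∎

### The blind counters modulo a subspace

Let $W$ be the set of effects of pumps of length at most $2\ell^2$ that fit $\rho$. Let $C\subseteq\mathbb Q^k$ be the cone generated by $W$, and let $U$ be the subspace $C\cap(-C)$. Note that
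$$\text{if a sum of elements of }C\text{ lies in }U,\text{ then every summand lies in }U.\tag{5}$$
Let $\mathcal S=\{v/c\mid v\in\mathbb Z^k,\ \|v\|\le\ell,\ c\in\{1,\dots,\ell\}\}$.

**Lemma 16.** There are $\sigma_0,\dots,\sigma_r\in\mathcal S$ such that:

1. $\sigma_\tau=0$ if $h_\tau\le H$;
2. $\sigma_\tau=\sigma_{\tau+1}$ if both $h_\tau$ and $h_{\tau+1}$ exceed $H$;
3. $z_\tau-h_\tau\sigma_\tau$ has distance at most $3H\ell$ from $U$.

*Proof.* Put $\sigma_0=0$. For each $\tau\ge1$, take the partition of Lemma 15. Since $z(\rho)=0$, the effects of its pumps have a sum of norm at most $\ell$. By Lemma 5 and (5), all but at most $(3k\ell)^k$ of these pumps have effect in $U$. Call those pumps *good*.

At most $H$ steps lie outside good pumps. Summing over the good pumps that straddle $\tau$, we get
$$h_\tau=\sum h(\alpha)+\eta,\qquad z_\tau\equiv\sum z(\alpha)+\xi\pmod U,\qquad |\eta|,\|\xi\|\le H.\tag{6}$$

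If $h_\tau\le H$, these sums have at most $2H$ terms. Then $\sigma_\tau=0$ satisfies condition 3. If $h_\tau>H$, at least one good pump straddles $\tau$.

Consider two good straddling pumps $(\alpha,\beta)$ and $(\alpha',\beta')$, each taken from the partition for $\tau$ or for $\tau+1$. Put $a=h(\alpha)$ and $a'=h(\alpha')$. Both first components fit at times at most $\tau$, and both second components fit at times at least $\tau$. Therefore
$$(\alpha^{a'},\beta'^{\,a})\quad\text{and}\quad(\alpha'^{\,a},\beta^{a'})$$
are pumps of length at most $2\ell^2$ that fit $\rho$. The sum of their effects lies in $U$. By (5), $a'z(\alpha)+az(\beta')\in U$. Since $z(\beta')\equiv-z(\alpha')$ modulo $U$, the two original pumps have the same slope modulo $U$.

So on a maximal interval of times with $h_\tau>H$, all these slopes agree modulo $U$. Choose one of them, $\sigma$, as $\sigma_\tau$ for the whole interval. By (6),
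$$z_\tau-h_\tau\sigma\equiv\xi-\eta\sigma\pmod U,$$
and the right-hand side has norm at most $H+H\ell$. ∎

**Lemma 17.** Some set of at most $k(k+1)$ elements of $W$ generates, as a monoid, a group $\Lambda$ such that every point of $U$ has distance at most $2k\ell^2$ from $\Lambda$.

*Proof.* By (5), $W\cap U$ generates $U$ as a cone. Choose a basis of $U$ from $W\cap U$. By Carathéodory's theorem, the negative of each basis vector is a nonnegative rational combination of at most $k$ elements of $W\cap U$. Add these elements to the basis.

The resulting set generates $U$ as a cone. So for each of its members $v$, the generated monoid contains $-cv$ for some integer $c\ge1$. It then also contains $-v=-cv+(c-1)v$, so it is a group. Rounding coordinates with respect to the basis gives the distance bound. ∎

### Proof of Proposition 14

Put $B=3H\ell+2k\ell^2$. The automaton $\mathcal C$ first guesses at most $k(k+1)$ types of pumps of length at most $2\ell^2$, subject to the condition that the monoid $\Lambda$ generated by their effects is a group.

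It then follows a Dyck path of $\mathcal A$ from the initial state, keeping the height $h$ in its counter. Its finite control checks that every guessed type fits the path. The control also stores a pair $(\sigma,x)$, initially $(0,0)$. Here $\sigma\in\mathcal S$, and $x$ is a rational vector of norm at most $B$ whose entries have a common denominator at most $\ell$.

On an edge $e$, it may replace $(\sigma,x)$ by another such pair $(\sigma',x')$ in either of two cases:

* $\sigma'=\sigma$ and $z(e)-h(e)\sigma+x-x'\in\Lambda$.
* The height $h$ before the step is at most $H+1$, and
$$z(e)+h\sigma+x-(h+h(e))\sigma'-x'\in\Lambda.$$

In the second case, $\mathcal C$ verifies the value of $h$ by decrementing $h$ times, testing for zero, and restoring the counter. It accepts in a final state of $\mathcal A$ if $h=0$, $x=0$, and all guessed types fit.

*Soundness.* Both kinds of move preserve the invariant $z-h\sigma-x\in\Lambda$, where $z$ is the effect of the path so far. At acceptance, $z\in\Lambda$. So $-z$ is a sum of effects of guessed types. Inserting the corresponding pumps gives an accepting run of $\mathcal A$ on a superword of the input.

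*Completeness.* Given an accepting run $\rho$, guess types of fitting pumps for the effects in Lemma 17, and use the vectors $\sigma_\tau$ of Lemma 16. There are $\lambda_\tau\in\Lambda$ such that
$$x_\tau=z_\tau-h_\tau\sigma_\tau-\lambda_\tau$$
has norm at most $B$, and we may take $x_0=x_r=0$. The vector $\sigma_\tau$ changes only on steps that start at height at most $H+1$. So the pairs $(\sigma_\tau,x_\tau)$ define an accepting computation of $\mathcal C$.

*Complexity.* For fixed $k$, there are polynomially many guesses and pairs $(\sigma,x)$. The available pump types are found by graph search over tuples of state, length, height and effect, all polynomially bounded. Whether the effects generate a group is a linear programming question. Membership in $\Lambda$ amounts to solving linear equations over $\mathbb Z$. All of this takes polynomial time. ∎

## 7. Proof of Theorem 3

**Class I.** Every automaton in this class is an automaton over $\mathbb B\times\mathbb Z^k$ for a fixed $k\ge1$. Apply Proposition 14 and then the polynomial-time construction for one-counter automata [2]. The comparison problems are thus polynomial-time equivalent to those for NFAs, which are coNP-complete [3, 9].

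**Class II.** We show, by induction on the number of stacks built on a mechanism of class I, that a context-free grammar for $L(\mathcal A){\downarrow}$ is computable in polynomial time. The base case was just proved.

For $\mathbb B*M$, use the grammar (3), with each original edge replaced by its input and with a start symbol that chooses a final state. Its languages $L_A$ are given by automata over $M$ of polynomial size. By induction, we can test in polynomial time whether such a language contains a word over a given subalphabet. So we can compute the productive nonterminals and remove the others. If the start symbol is unproductive, the language is empty and we are done.

Now replace every $L_A$ by $L_A{\downarrow}$. The new grammar generates exactly $L(\mathcal A){\downarrow}$. Indeed, it can delete any terminals from an old derivation. Conversely, deleted symbols can be restored, and each restored nonterminal derives some terminal word. Substituting the inductively computed context-free grammars for the languages $L_A{\downarrow}$ completes the induction.

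The exponential construction for context-free grammars [3] now gives the upper bound.

A mechanism of class II has the form $\mathbb B*M$ with $M$ nontrivial, so it simulates a pushdown. A pushdown automaton of size $O(m)$ accepts $\{a^{2^m}\}$: procedure $i$ calls procedure $i-1$ twice, and procedure $0$ reads $a$. An NFA for the downward closure of this language needs more than $2^m$ states.

**Class III.** The upper bound is Theorem 1(1).

For the lower bound, the mechanism has a level $i\ge1$ with $k_i\ge1$ and $M_{i-1}$ nontrivial. Otherwise it would have no counters, or its last level $i$ with counters would have $M_i$ in class I; either way it would belong to class I or II.

It therefore simulates a pushdown together with an independent blind counter. With size $O(m)$, use the pushdown to add $2^m$ to the counter. Then accept $P_{2^m}$ as in Section 5. By (4), an NFA for the downward closure needs at least $2^{2^m}$ states.

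In classes II and III, the comparison problems are in coNEXP by Theorem 2. They are coNEXP-hard by [14], since these mechanisms simulate a pushdown. ∎

**The two open cases of [14].** Zetzsche left open, for unrestricted alphabets, the complexity of deciding $K{\downarrow}\subseteq L{\downarrow}$ in the following setting. The language $L$ is given by a reversal-bounded counter automaton with fixed numbers of counters and reversals. The language $K$ is given by a context-free grammar or by an arbitrary reversal-bounded counter automaton.

Both problems are coNP-complete. The automaton for $L$ translates in polynomial time into one with a fixed number of blind counters [4, 14]. Theorem 3 then gives an NFA for $L{\downarrow}$ in polynomial time. With an NFA on the right-hand side, both problems are coNP-complete by [14, Table 1].
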